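\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}

\title{Simple Near-Tight Approximation Algorithms for\\
Bottleneck Multiple Knapsack Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bottleneck multiple knapsack problem asks for a packing of items into
knapsacks that makes the least profitable knapsack as profitable as possible.
Chen et al.\ (ICALP 2026) achieved the nearly optimal ratios
$\frac23-\varepsilon$ for identical capacities and $\frac12-\varepsilon$ for
arbitrary capacities. We give short proofs of both results. For identical
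capacities, the algorithm merges the cheap items, sorts, and looks for a path
in a graph. The exponent of its running time is polynomial in $1/\varepsilon$,
where it was previously exponential. For arbitrary capacities, the algorithm
solves one mixed integer program and rounds it in one greedy pass.
\end{abstract}

\section{Introduction}
A basic way to share resources fairly is to make the poorest recipient as rich
as possible. The \emph{bottleneck multiple knapsack problem} (BMKP) poses this
question for recipients of limited capacity. Items with weights and profits are
packed into knapsacks, and the value of a packing is the smallest profit of a
knapsack.

\smallskip\noindent\textbf{Known bounds.}
Caprara, Kellerer and Pferschy~\cite{CKP} showed that a ratio of
$\frac23+\varepsilon$ is NP-hard to achieve, even if capacities are identical
and profits equal weights. Chen, Hu, Mao, Chen, Mei, Zhang, Chen and
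Zhang~\cite{Chen} reached $\frac23-\varepsilon$ for identical capacities and
general profits. They also proved that the threshold for arbitrary capacities
is $\frac12$. We know of no other proofs of their results.

\smallskip\noindent\textbf{Why the existing proof is long.}
For identical capacities, the algorithm of~\cite{Chen} enumerates
configurations, so it needs a constant number of item types. However, the room
left beside a very heavy item can have any order of magnitude. Bounding the
number of types takes linear grouping, a repair of the knapsacks that the
grouping empties, and three rounds of guessing supported by exchange arguments.
Pairs of items then need a matching algorithm, and cheap items need a linear
program with its own rounding procedure. Our proof for identical capacities
uses none of these steps.

\subsection{Our Contributions}
We reprove the two approximation theorems of~\cite{Chen}, the first with a
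better running time. Throughout, $0<\varepsilon<1$, and $|I|$ is the length of
the input.

\begin{theorem}\label{thm:identical}
BMKP with identical capacities has a $(\frac23-\varepsilon)$-approximation
algorithm that runs in time $|I|^{O(1/\varepsilon^9)}$.
\end{theorem}

The bound in~\cite{Chen} is $|I|^{2^{O(1/\varepsilon\log(1/\varepsilon))}}$.
Our proof uses no outside result.

\begin{theorem}\label{thm:general}
BMKP with arbitrary capacities has a $(\frac12-\varepsilon)$-approximation
algorithm that runs in time $2^{2^{\poly(1/\varepsilon)}}\cdot\poly(|I|)$.
\end{theorem}

Here the only outside result is the algorithm for programs with few integer
variables, which is also used in~\cite{Chen}. For completeness we include the
lower bound of that paper, with the same reduction and a shorter verification.

\begin{theorem}\label{thm:hardness}
If BMKP has a polynomial-time $(\frac12+\varepsilon)$-approximation algorithm
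for some $\varepsilon>0$, then $\mathsf{P}=\mathsf{NP}$.
\end{theorem}

\subsection{Related Work}
\noindent\textbf{Ideas taken from Chen et al.}
For identical capacities, we keep their idea of deleting items from each
knapsack that is not served by a pair, so as to free a fixed fraction of the
room beside its heavy item. For arbitrary capacities, we keep their outline:
require integrality in a configuration LP on the smallest capacities, move
fractional parts to larger knapsacks, and cover the shortage with items deleted
from small knapsacks. We move whole configurations and reserve the replacements
inside the LP. This removes their assignment LP, their use of
Lenstra--Shmoys--Tardos rounding, and their rounding of cheap items.

\smallskip\noindent\textbf{Scheduling and bin packing.}
Path computations that pass through the scales in order, with a rounding
precision that follows the scale, come from scheduling on related machines; see
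Hochbaum and Shmoys~\cite{HS} and Epstein and Sgall~\cite{ES}. The binary
search on a target value is also as in~\cite{HS}. Merging small objects is a
standard device~\cite{FJM}. Our analysis of it charges each group to its
neighbor, as in linear grouping~\cite{FL} and the rounding of Shmoys and
Tardos~\cite{ST}. Rounding by running totals is familiar from the chairman
assignment problem~\cite{Tij}.

\section{Technical Overview}
\textbf{Our framework.}
We begin by merging cheap items of neighboring density. Afterwards all profits
are integers between $1$ and a constant $P$, and the target value is $P$. Items
of equal profit differ only in weight. A knapsack can therefore ask for ``an
item of profit $c$ and weight at most $z$'', and such requests are served by
sorting.

\smallskip\noindent\textbf{Identical capacities.}
Sort the items by profit and then by weight. We show that some solution of
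value at least $2P/3$ can be ordered so that, for every $j$, its first $j$
knapsacks together occupy only $O(P^3)$ intervals of the sorted list. There are
polynomially many such sets, so a path computation finds a solution. Weights
are rounded only in the analysis, and the total number of rounded weights need
not be bounded.

\smallskip\noindent\textbf{Arbitrary capacities.}
We express weight bounds as fractions of the capacity. All knapsacks then share
one list of $\tau$ configurations, and a configuration is easier to fill in a
larger knapsack. We scan the knapsacks from small to large and carry forward a
surplus of $\tau$ units of fractional configurations. By the pigeonhole
principle, a whole unit of some configuration is always available.

\section{Notation and Preliminaries}
The input consists of a set $I$ of $n$ items, with nonnegative integer weights
$w(i)$ and profits $p(i)$, and positive integer capacities $B_1,\dots,B_m$.
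Rational data can be scaled to this form. We extend $w$ and $p$ additively to
sets and write $[k]=\{1,\dots,k\}$. A \emph{solution} is a list of disjoint
\emph{bundles} $I_1,\dots,I_m\subseteq I$ with $w(I_j)\le B_j$. Its
\emph{value} is $\min_j p(I_j)$, and $\OPT$ is the largest value. We assume
$m\le n$, as otherwise $\OPT=0$.

\subsection{Reduction to Small Integer Profits}
\begin{definition}[$P$-instances]
A \emph{$P$-instance} is an instance in which all profits lie in $[P]$ and
$\OPT\ge P$.
\end{definition}

Any $P$ items of a $P$-instance have profit at least $P$. Hence it has a
solution $(X_1,\dots,X_m)$ with
\begin{equation}\label{eq:X}
p(X_j)\ge P\quad\text{and}\quad |X_j|\le P\qquad\text{for all }j\in[m].
\end{equation}
From now on, let $N=\lceil4/\varepsilon\rceil\ge5$ and $P=N^3-4N^2$.

\begin{lemma}\label{lem:merge}
Given an integer $T\ge1$, one can form in polynomial time a new instance with
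the same knapsacks, whose items are disjoint sets $G\subseteq I$. Item $G$ has
weight $w(G)$, and its new profit lies in $[P]$ and is at most $N^3p(G)/T$. If
$T\le\OPT$, the new instance is a $P$-instance.
\end{lemma}
\begin{proof}
Discard the items of profit zero and multiply all profits by $N^3/T$. Call an
item \emph{cheap} if its profit is now less than $N$. List the cheap items by
nondecreasing $w(i)/p(i)$. As long as possible, cut off a shortest prefix of
profit at least $N^2$ and call it a \emph{block}. Discard what remains. Each
block has profit less than $N^2+N$. The new items are the blocks and the
individual non-cheap items, and the new profit of $G$ is
$\min\{P,\lfloor p(G)\rfloor\}$.

Suppose $T\le\OPT$, and take a solution whose bundles have scaled profit at
least $N^3$. Cut the cheap items of each bundle, in list order, into
\emph{chunks} of profit in $[N^2+N,\,N^2+2N)$ and a remainder of smaller
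profit. Number the chunks of all bundles $D_1,D_2,\dots$ so that their last
items $e_1,e_2,\dots$ appear in list order.

The prefix of the list ending at $e_s$ contains $D_1,\dots,D_s$, so its profit
is at least $s(N^2+N)$. Thus the $s$-th block $G_s$ exists and lies in this
prefix. If $D_s$ has a successor chunk $D'$ in its own bundle, then all items
of $D'$ come after $e_s$, and so
\[
w(G_s)\le (N^2+N)\,\frac{w(e_s)}{p(e_s)}\le w(D').
\]
Replace each such $D'$ by $G_s$, and drop the first chunk and the remainder of
every bundle. No block is used twice, and no bundle gains weight.

Consider a bundle whose set $C$ of cheap items had $k$ chunks. Then
$p(C)<(k+1)(N^2+2N)$. The bundle receives at least $k-1$ blocks, whose profits,
rounded down, total at least
\[
(k-1)N^2\ge(1-2/N)\,p(C)-2N^2 .
\]
A non-cheap item loses at most a $1/N$ fraction of its profit when rounded
down. So the rounded profits in the bundle total at least
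$(1-2/N)N^3-2N^2=P$. This stays true when each of them is capped at $P$.
\end{proof}

\begin{corollary}\label{cor:reduce}
Let $0<\alpha\le1$. An algorithm that finds a solution of value at least
$\alpha P$ in every $P$-instance yields an $(\alpha-\varepsilon)$-approximation
for BMKP, using $O(|I|)$ calls on instances with the same knapsacks.
\end{corollary}
\begin{proof}
To test $T$, run the algorithm within its time bound on the instance of
Lemma~\ref{lem:merge}. Accept $T$ if it returns a solution of value at least
$\alpha P$. In the original instance, that solution has value at least
$\alpha PT/N^3\ge(\alpha-\varepsilon)T$. A rejected $T$ exceeds $\OPT$. Regard
$0$ as accepted and $p(I)+1$ as rejected. Binary search finds an accepted $T$
such that $T+1$ is rejected, and then $T\ge\OPT$.
\end{proof}

\subsection{Slots}
A \emph{slot} $(c,z)$ has \emph{profit} $c$ and \emph{bound} $z$. It can hold
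one item of profit exactly $c$ and weight at most $z$. A family of slots is
\emph{fillable} if its slots can hold distinct items. Let $n_c(z)$ be the
number of items of profit $c$ and weight at most $z$.

\begin{lemma}\label{lem:slots}
A family of slots is fillable if and only if, for each of its slots $(c,z)$, at
most $n_c(z)$ slots have profit $c$ and bound at most $z$. In that case it is
filled by the \emph{sorted assignment}: for each $c$, sort the slots of profit
$c$ by bound and the items of profit $c$ by weight, breaking ties in any way,
and put the $s$-th item in the $s$-th slot.
\end{lemma}
\begin{proof}
The condition is clearly necessary. If it holds and the $s$-th slot of profit
$c$ has bound $z$, then $s\le n_c(z)$, so the $s$-th item weighs at most $z$.
\end{proof}

\section{An Algorithm for Identical Capacities}
This section proves Theorem~\ref{thm:identical}. Fix a $P$-instance in which
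every capacity is $B$. List its items by nondecreasing profit, and items of
equal profit by nondecreasing weight. An \emph{interval} is a set of
consecutive items of this list.

\begin{definition}[Good and Simple Sets]
A set $S$ of items is \emph{good} if $w(S)\le B$ and $p(S)\ge 2P/3$. It is
\emph{simple} if it is a union of at most $K=P(2P^2+3)$ intervals.
\end{definition}

\subsection{Existence of a Structured Solution}
\begin{lemma}\label{lem:structure}
There are disjoint good sets $I_1,\dots,I_m$ such that $I_1\cup\dots\cup I_j$
is simple for every $j\in[m]$.
\end{lemma}
\begin{proof}
We trim the bundles $X_j$ of~\eqref{eq:X}, turn their items into slots, and
refill the slots by the sorted assignment. For a good set $Y$, let
\[
r(Y)=\min\Bigl\{\frac B2,\ B-\max_{i\in Y}w(i)\Bigr\}.
\]
At most one item of $Y$ weighs more than $B/2$. Such an item weighs exactly
$B-r(Y)$, and every item of $Y$ of weight at most $B/2$ weighs at most $r(Y)$.

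\smallskip\noindent\textbf{Step 1: Trimming.}
We claim that each $X_j$ has a good subset $Y_j$ with
\begin{equation}\label{eq:slack}
|Y_j|\le2\qquad\text{or}\qquad w(Y_j)\le B-r(Y_j)/P .
\end{equation}
Suppose that $X_j$ has no good subset of at most two items, and let $h$ be a
most profitable item of $X_j$. Each other item $i$ of $X_j$ satisfies
$p(h)+p(i)<2P/3$, so $p(i)<P/3$. Deleting the heaviest of these other items
therefore leaves a good set $Y_j$. There were fewer than $P$ of them, with
total weight at most $B-w(h)$, so
\[
w(Y_j)\le w(h)+\Bigl(1-\frac1P\Bigr)\bigl(B-w(h)\bigr)
=B-\frac{B-w(h)}{P}\le B-\frac{r(Y_j)}{P}.
\]

\smallskip\noindent\textbf{Step 2: Creating slots.}
Write $r_j=r(Y_j)$, and renumber the bundles so that $r_1\ge\dots\ge r_m$. Let
$u_j$ be the largest of $1,2,4,\dots$ that is at most $1+r_j/P^2$. Then
$r_j<2P^2u_j$, and $u_j$ divides $u_k$ whenever $k\le j$. For each $i\in Y_j$,
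give knapsack $j$ a slot $(p(i),z(i))$, where
\[
z(i)=\begin{cases}
B-r_j & \text{if } w(i)>B/2,\\
r_j & \text{if } w(i)\le B/2 \text{ and } |Y_j|\le2,\\
\min\bigl\{r_j,\ u_j\lceil w(i)/u_j\rceil\bigr\} & \text{otherwise.}
\end{cases}
\]
In all cases $z(i)\ge w(i)$, so the family of all slots is fillable.

The bounds of knapsack $j$ sum to at most $B$. Indeed, if $|Y_j|\le2$, the sum
is at most $(B-r_j)+r_j$. Otherwise, since weights are integers, each of the at
most $P$ items has $z(i)-w(i)\le u_j-1\le r_j/P^2$, and~\eqref{eq:slack}
applies.

Use the sorted assignment, breaking ties between slots by knapsack index and
ties between items by list order. Let $I_j$ be the set received by knapsack
$j$. Then $p(I_j)=p(Y_j)$ and $w(I_j)\le B$, so $I_j$ is good.

\smallskip\noindent\textbf{Step 3: Counting intervals.}
Fix $j$ and a profit $c$, and consider the slots of profit $c$ in sorted order.
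Call such a slot \emph{early} if it belongs to a knapsack $k\le j$.

A slot of a knapsack $k>j$ has bound at most $r_k\le r_j$, or bound equal to
$B-r_k\ge B-r_j$. So all slots with bound strictly between $r_j$ and $B-r_j$
are early, and they form at most one consecutive run.

A slot of a knapsack $k\le j$ has bound at most $B-r_k\le B-r_j$. If its bound
is less than $r_j$, then it is less than $r_k$, so it is a multiple of $u_k$
and hence of $u_j$. Thus the bound of any remaining early slot is $r_j$, or
$B-r_j$, or one of the at most $2P^2$ multiples of $u_j$ in $[0,r_j)$. By the
tie-breaking rule, the early slots with any one bound are consecutive.

The early slots therefore form at most $2P^2+3$ runs, and each run receives an
interval of items. Taking the union over $c\in[P]$ shows that
$I_1\cup\dots\cup I_j$ is simple.
\end{proof}

\subsection{Finding the Solution}
\begin{proof}[Proof of Theorem~\ref{thm:identical}]
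Given a $P$-instance, build a directed graph whose vertices are the simple
sets. There are at most $(n+1)^{2K}$ of them. Draw an arc from $S$ to $S'$ if
$S\subset S'$ and $S'\setminus S$ is good. The graph is acyclic, and by
Lemma~\ref{lem:structure} it has a path with $m$ arcs starting at $\emptyset$.
A longest-path computation finds such a path in time $|I|^{O(K)}$. The
differences along the path are $m$ disjoint good sets, that is, a solution of
value at least $2P/3$. Since $K=O(1/\varepsilon^9)$, the theorem follows from
Corollary~\ref{cor:reduce}.
\end{proof}

\section{An Algorithm for Arbitrary Capacities}
This section proves Theorem~\ref{thm:general}. By Corollary~\ref{cor:reduce},
it is enough to find a solution of value at least $P/2$ in a $P$-instance.

\subsection{Preliminaries}
\noindent\textbf{Removing large profits.}
Suppose that $p(i)\ge P/2$. If $i$ fits in no knapsack, discard it. Otherwise
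put it in a smallest knapsack $j$ that can hold it, and remove both. What
remains is a $P$-instance: if $i\in X_k$ with $k\ne j$, then $B_k\ge B_j$, so
knapsack $k$ can take $X_j$ instead. Repeating this, we either serve all
knapsacks or reach a $P$-instance with all profits below $P/2$. We assume the
latter.

\smallskip\noindent\textbf{Levels.}
Let $\gamma=1+\frac1{2P}$ and $A=2P^2$. Round each capacity down to a power of
$\gamma$, and let $b_1<\dots<b_q$ be the distinct results. The knapsacks
rounded to $b_\ell$ form \emph{level} $\ell$, and $m_\ell\ge1$ is their number.
Their true capacities lie in $[b_\ell,\gamma b_\ell)$.

\begin{definition}[Configurations]
A \emph{configuration} is a multiset of at most $P$ pairs
$(c,a)\in[P]\times\{0,\dots,A\}$ with $\sum c\ge P/2$ and $\sum a\le A$. When
used at level $\ell$, it has a slot $(c,\,ab_\ell/A)$ for each pair $(c,a)$.
\end{definition}

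Filling these slots gives a bundle of profit at least $P/2$ and weight at most
$b_\ell$. So we need one configuration per knapsack such that the family of all
their slots is fillable. Let $\tau=2^{O(P\log P)}$ be the number of
configurations, and put $L=P\tau+A$.

\subsection{Configuration LP}
The variable $x_{\ell C}\ge0$ counts the uses of configuration $C$ at level
$\ell$. If $q>L$, we ask for $\tau$ spare configurations at level $L$. That is,
we set $m'_\ell=m_\ell+\tau$ if $\ell=L<q$, and $m'_\ell=m_\ell$ otherwise. Let
$\nu_{\ell C}(c,z)$ be the number of slots of $C$ at level $\ell$ that have
profit $c$ and bound at most $z$. This number is nonincreasing in $\ell$. Let
$Z=\{ab_\ell/A: a\in\{0,\dots,A\},\ \ell\in[q]\}$ be the set of possible
bounds. The constraints are
\begin{align}
\sum_C x_{\ell C}&=m'_\ell &&\text{for all }\ell\in[q],\label{eq:count}\\
\sum_{\ell,C}\nu_{\ell C}(c,z)\,x_{\ell C}&\le n_c(z)
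 &&\text{for all }c\in[P],\ z\in Z,\label{eq:supply}\\
x_{\ell C}&\in\mathbb Z &&\text{for all }\ell\le\min\{L,q\}\text{ and all }C.
 \label{eq:int}
\end{align}

\begin{lemma}\label{lem:feasible}
The system \eqref{eq:count}--\eqref{eq:int} has a nonnegative solution.
\end{lemma}
\begin{proof}
It suffices to exhibit $m'_\ell$ configurations at each level $\ell$ whose
slots are jointly fillable. Take the bundles of~\eqref{eq:X}. Delete a heaviest
item $h_j$ from $X_j$, and call the rest $Y_j$. If knapsack $j$ has level
$\ell$, then $p(Y_j)>P/2$ and
\[
w(Y_j)\le\Bigl(1-\frac1P\Bigr)\gamma b_\ell\le\Bigl(1-\frac1{2P}\Bigr)b_\ell .
\]
The pairs $\bigl(p(i),\lceil Aw(i)/b_\ell\rceil\bigr)$ for $i\in Y_j$ form a
configuration, because their second entries sum to at most
$A(1-\frac1{2P})+P=A$. The items of $Y_j$ fill its slots at level $\ell$.

If $q>L$, we also need the spares. Choose one knapsack from each of the first
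$P\tau$ levels. Bernoulli's inequality gives $\gamma^A\ge1+P\ge\gamma P$. Hence
the deleted item $h_j$ of a chosen knapsack satisfies
\[
w(h_j)\le\gamma b_{P\tau}\le\gamma^{1-A}b_L\le b_L/P .
\]
Split these $P\tau$ items into $\tau$ groups of $P$ items. For each group, the
pairs $(p(h_j),2P)$ form a configuration: the first entries sum to at least
$P$, and the second entries sum to $A$. At level $L$ its slots have bound
$b_L/P$, so the group fills them.
\end{proof}

\subsection{Rounding the Solution}
\begin{lemma}\label{lem:round}
From a nonnegative solution $x$ of \eqref{eq:count}--\eqref{eq:int}, one can
compute a solution of value at least $P/2$ in time polynomial in the sizes of
$x$ and the instance.
\end{lemma}
\begin{proof}
Keep a \emph{stock} of each configuration, initially zero. For
$\ell=1,\dots,q$, first add $x_{\ell C}$ to the stock of every $C$. Then let
each of the $m_\ell$ knapsacks of level $\ell$ in turn withdraw one unit of a
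configuration whose stock is at least $1$.

Such a configuration always exists. For $\ell\le L$, the stocks are nonnegative
integers, and by~\eqref{eq:count} their sum is positive before each withdrawal.
For $\ell>L$, the spares make the sum at least $\tau+1$ before each withdrawal,
and there are only $\tau$ configurations.

Each knapsack uses its configuration at its own level. Let $y_{\ell C}$ be the
number of knapsacks of level $\ell$ that took $C$, and let
$d_{\ell C}=\sum_{k\le\ell}(x_{kC}-y_{kC})\ge0$ be the stock of $C$ after level
$\ell$. Fix $c$, $z$ and $C$, and write $\nu_\ell=\nu_{\ell C}(c,z)$ and
$\nu_{q+1}=0$. Summation by parts gives
\[
\sum_{\ell=1}^q\nu_\ell\,(x_{\ell C}-y_{\ell C})
=\sum_{\ell=1}^q(\nu_\ell-\nu_{\ell+1})\,d_{\ell C}\ge0 .
\]
Summing over $C$ shows that $y$ satisfies~\eqref{eq:supply}. By
Lemma~\ref{lem:slots}, the sorted assignment fills the slots of all knapsacks.
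\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We use the theorem of Lenstra~\cite{Len} and Kannan~\cite{Kan}: given a
feasible rational system of linear inequalities of encoding length $s$, in
which $d$ variables must be integers and the others are real, a solution can be
found in time $2^{\poly(d)}\cdot\poly(s)$. Our system is feasible by
Lemma~\ref{lem:feasible}. It has $d\le L\tau=2^{\poly(1/\varepsilon)}$ and
$s\le2^{\poly(1/\varepsilon)}\cdot\poly(|I|)$. Solve it, and apply
Lemma~\ref{lem:round} and Corollary~\ref{cor:reduce}.
\end{proof}

\section{Hardness Result}
\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
The following problem is NP-complete~\cite{YHL}. Given nonnegative integers
$v_1,\dots,v_m$ and $t$ with $\sum_jv_j+m(m+1)=mt$, decide whether there are
permutations $\sigma,\pi$ of $[m]$ with $v_j+\sigma(j)+\pi(j)=t$ for all $j$.
We may assume that every $v_j<t$, since otherwise the answer is no. As
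in~\cite{Chen}, set $B_j=t-v_j$, and create two items of profit $1$ and weight
$i$ for each $i\in[m]$.

Such permutations give a solution of value $2$. Conversely, a solution of value
at least $2$ uses all $2m$ items, two per knapsack. The total weight equals the
total capacity, so every knapsack is full. View knapsack $j$ as an edge joining
the weights of its two items. This multigraph on $[m]$ is $2$-regular, with
loops counted twice, so it is a disjoint union of cycles. Orient each cycle,
and let $\sigma(j)$ and $\pi(j)$ be the tail and head of edge $j$. These are
the required permutations.

Values are integers, so a $(\frac12+\varepsilon)$-approximation algorithm
returns value at least $2$ exactly on the yes-instances.
\end{proof}

\section{Conclusion and Discussion}
Once cheap items are merged, both guarantees of~\cite{Chen} follow by deleting
items from an optimal solution and refilling slots in sorted order.

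Slots also answer a question raised in~\cite{Chen}: for unit profits and
arbitrary capacities, the ratio $\frac12$ itself is achievable. Suppose
$\OPT\ge1$, and let $s=\lceil\OPT/2\rceil$. An optimal bundle $X_j$ has at
least $2s-1$ items, so each of its $s$ lightest items weighs at most $B_j/s$.
Hence the family with $s$ slots $(1,B_j/s)$ for every $j$ is fillable, and any
filling is a solution of value $s$. The algorithm tests every $s\in[n]$ with
Lemma~\ref{lem:slots} and keeps the largest that succeeds.

For general profits, we do not know whether the ratios $\frac23$ and $\frac12$
can be attained in polynomial time without the loss of $\varepsilon$.

\begin{thebibliography}{99}
\bibitem{CKP} A.~Caprara, H.~Kellerer, and U.~Pferschy.
The multiple subset sum problem.
\emph{SIAM Journal on Optimization}, 11(2):308--319, 2000.

\bibitem{Chen} L.~Chen, T.~Hu, Y.~Mao, Y.~Chen, L.~Mei, A.~Zhang, G.~Chen, and
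G.~Zhang. Near-tight approximation algorithms for bottleneck multiple knapsack
problems. In \emph{ICALP 2026}, LIPIcs 374, Article 60. arXiv:2605.05233.

\bibitem{ES} L.~Epstein and J.~Sgall.
Approximation schemes for scheduling on uniformly related and identical
parallel machines. \emph{Algorithmica}, 39(1):43--57, 2004.

\bibitem{FL} W.~Fernandez de la Vega and G.~S. Lueker.
Bin packing can be solved within $1+\varepsilon$ in linear time.
\emph{Combinatorica}, 1(4):349--355, 1981.

\bibitem{FJM} A.~V. Fishkin, K.~Jansen, and M.~Mastrolilli.
Grouping techniques for scheduling problems: simpler and faster.
\emph{Algorithmica}, 51(2):183--199, 2008.

\bibitem{HS} D.~S. Hochbaum and D.~B. Shmoys.
A polynomial approximation scheme for scheduling on uniform processors: using
the dual approximation approach.
\emph{SIAM Journal on Computing}, 17(3):539--551, 1988.

\bibitem{Kan} R.~Kannan.
Minkowski's convex body theorem and integer programming.
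\emph{Mathematics of Operations Research}, 12(3):415--440, 1987.

\bibitem{Len} H.~W. Lenstra, Jr.
Integer programming with a fixed number of variables.
\emph{Mathematics of Operations Research}, 8(4):538--548, 1983.

\bibitem{ST} D.~B. Shmoys and \'E.~Tardos.
An approximation algorithm for the generalized assignment problem.
\emph{Mathematical Programming}, 62:461--474, 1993.

\bibitem{Tij} R.~Tijdeman.
The chairman assignment problem.
\emph{Discrete Mathematics}, 32(3):323--330, 1980.

\bibitem{YHL} W.~Yu, H.~Hoogeveen, and J.~K. Lenstra.
Minimizing makespan in a two-machine flow shop with delays and unit-time
operations is NP-hard. \emph{Journal of Scheduling}, 7(5):333--348, 2004.
\end{thebibliography}

\end{document}
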